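# Unlikely intersections in periodic analytic sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Zilber–Pink conjecture for analytic subvarieties of arbitrary compact complex tori, projective or not. After removing the stabilizer, every torsion coset which meets the subvariety turns out to come from a single algebraic quotient (Thm. 2.1). This allows us to apply the recently obtained case of abelian varieties. We also determine exactly the period lattices, of any rank, for which the Manin–Mumford and Mordell–Lang statements hold.

## §1. Introduction

Raynaud's theorem [R], formerly the Manin–Mumford conjecture, says that the torsion points on a subvariety $X$ of an abelian variety lie in finitely many torsion cosets contained in $X$. Pila and Zannier [PZ] reproved it by counting rational points on the periodic analytic set above $X$. They noted that the geometric half of their argument applies to every complex torus $\mathbb C^g/\Lambda$. The arithmetic half uses Galois conjugates, which have no meaning for a non-algebraic torus. Nevertheless the Manin–Mumford and Mordell–Lang statements do hold in all complex tori, as Pillay [Py] had observed.

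Both statements are special cases of the *Zilber–Pink conjecture* ([BMZ], [Z], [Pi]), where torsion points are replaced by torsion cosets too small to be expected to meet $X$. For curves in abelian varieties over $\overline{\mathbb Q}$ it was proved by Habegger and Pila [HP]. Barroero and Dill [BD] reduced the case of complex abelian varieties to that of $\overline{\mathbb Q}$, and a proof over $\overline{\mathbb Q}$ in all dimensions is given in the recent preprint [O].

Our aim is to remove the assumption of algebraicity. By a *subvariety* we mean an irreducible closed analytic subset, and by a *torsion coset* the translate of a closed connected complex subgroup by a torsion point. For a compact complex torus $T$, let $T^{[k]}$ be the union of its torsion cosets of codimension $\ge k$.

**Theorem 1.1.** *Let $X$ be a subvariety of dimension $d$ of a compact complex torus $T$.*

(a) *If $X$ lies in no proper torsion coset, then $X\cap T^{[d+1]}$ is contained in a proper closed analytic subset of $X$.*

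(b) *If $X$ lies in no translate of a proper subtorus, the same holds for $X\cap(\Gamma+T^{[d+1]})$, for every subgroup $\Gamma\subset T$ of finite rank.*

We shall deduce this from the finiteness form of the conjecture. Let $\langle X\rangle$ be the smallest torsion coset containing $X$. A component $W$ of $X\cap Z$, where $Z\subset\langle X\rangle$ is a torsion coset, is called *atypical* if
$$\dim W>\dim X+\dim Z-\dim\langle X\rangle .$$

**Theorem 1.1\*.** *A subvariety of a compact complex torus has only finitely many maximal atypical subvarieties.*

The proof runs as follows.

(i) We may divide by the connected stabilizer of $X$, and we may assume $\langle X\rangle=T$.

(ii) By a theorem of Ueno, $X$ then lies in a translate $\xi+B$ of an abelian variety $B\subset T$. This is enough for Manin–Mumford. In our problem $\xi$ need not be torsion modulo $B$, and $B$ need not have a complement up to isogeny, because Poincaré reducibility fails for tori.

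(iii) We therefore pass from the subtorus $B$ to a quotient. Every torsion coset meeting $X$ maps onto $T/B$, and this forces it to be a pull-back from the largest algebraic quotient $A$ of $T$.

(iv) The map $X\to A$ may have fibres of varying dimension. We apply the abelian case where it is flat, and induction elsewhere.

One may ask how much periodicity is really needed. Let $\Lambda\subset\mathbb C^g$ be any discrete subgroup and put $G=\mathbb C^g/\Lambda$. We say that $G$ has the *Mordell–Lang property* if, for every subvariety $X$ and every subgroup $\Gamma$ of finite rank, $X\cap\Gamma$ is covered by finitely many cosets of closed connected complex subgroups, each coset contained in $X$. The *Manin–Mumford property* is the case where $\Gamma$ is the torsion subgroup.

**Theorem 1.2.** *Let $g\ge2$.*

(a) *$G$ has the Manin–Mumford property if and only if the real span of $\Lambda$ is a complex subspace or $\Lambda$ has rank $1$.*

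(b) *$G$ has the Mordell–Lang property if and only if $\Lambda$ has rank $2g$.*

In particular, the Manin–Mumford statement fails in every non-compact toroidal group, although such a group has no non-constant holomorphic functions.

**Remark.** These results are of limited depth. Theorem 1.1\* is a geometric reduction, and all of its arithmetic comes from [O] and [BD]. For curves, [HP] may replace the preprint [O]. We fall short of the main open cases of the conjecture, such as abelian schemes (see [BCGT]) and curves in $Y(1)^n$ with $n\ge4$ (for $n=3$ see [Pa]), and we prove nothing about them.

Steps (ii) and (iii) occupy §2. Theorems 1.1 and 1.1\* are proved in §3, and Theorem 1.2 in §4.

## §2. Structure of the torsion cosets meeting an analytic subvariety

Throughout this section and the next, $T$ is a compact complex torus.

A closed complex subgroup of $T$ has finitely many components, and its identity component is divisible. So each of its components contains a torsion point, and the torsion cosets are exactly the components of closed complex subgroups. Hence the components of an intersection of torsion cosets are torsion cosets, and so are the components of the preimage of a torsion coset under a homomorphism. In particular every subvariety $W$ lies in a smallest torsion coset $\langle W\rangle$.

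**Definition 2.1.** The *defect* of $W$ is $\delta(W)=\dim\langle W\rangle-\dim W$. A subvariety $W\subset X$ is *optimal in $X$* if $\delta(W')>\delta(W)$ for every subvariety $W'$ with $W\subsetneq W'\subset X$.

These notions come from [Pi] and [HP].

**Definition 2.2.** Let $T_0\subset T$ be a subtorus of least dimension such that $A=T/T_0$ is an abelian variety (possibly $0$). We call $\pi:T\to A$ the *algebraic quotient* of $T$.

Every subtorus $H$ for which $T/H$ is an abelian variety contains $T_0$. Indeed, $T/(H\cap T_0)^0$ maps with finite kernel to $T/H\times T/T_0$, so it is an abelian variety. Minimality then gives $(H\cap T_0)^0=T_0$.

The *stabilizer* of $X$ is the closed complex subgroup $\{t:X+t=X\}$.

**Theorem 2.1.** *Let $X\subset T$ be a subvariety with finite stabilizer and with $\langle X\rangle=T$. Then $X$ is projective, and every torsion coset which meets $X$ is a union of fibres of $\pi$. For every subvariety $W\subset X$ we have*
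$$\delta(W)=\dim T_0+\delta(\pi W)-(\dim W-\dim\pi W).\tag{2.1}$$

Images of subvarieties under homomorphisms are subvarieties, by Remmert's proper mapping theorem. We divide the proof into three Steps.

**Step 1.** *Defects and quotients.*

**Lemma 2.1.** *Let $S\subset T$ be a subtorus, $p:T\to T/S$ the projection, and $W\subset T$ a subvariety. Then $p\langle W\rangle=\langle pW\rangle$ and*
$$\delta(W+S)=\delta(pW)\le\delta(W).$$

*Proof.* The torsion coset $p\langle W\rangle$ contains $pW$, hence $\langle pW\rangle$. Conversely $W$ lies in the torsion coset $p^{-1}\langle pW\rangle$, and therefore so does $\langle W\rangle$. This gives the first assertion.

The fibres of $W\to pW$ lie in those of $\langle W\rangle\to\langle pW\rangle$, which all have the same dimension. So
$$\dim W-\dim pW\le\dim\langle W\rangle-\dim\langle pW\rangle,$$
which is the inequality. Finally, $W+S=p^{-1}(pW)$ is irreducible. For this subvariety both kinds of fibres are translates of $S$, so equality holds. ∎

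**Step 2.** *Subvarieties with finite stabilizer.* The next result is due to Ueno [U, §10]. We include a short proof.

**Proposition 2.1.** *A subvariety $X\subset T$ with finite stabilizer lies in a translate of a subtorus $B$ which is an abelian variety.*

*Proof.* Let $d=\dim X$; we may assume $d>0$. Let $\tilde X\to X$ be a resolution of singularities. Choose linear coordinates $z_1,\dots,z_g$ on $\mathbb C^g$ such that $dz_1\wedge\dots\wedge dz_d$ does not vanish identically on $\tilde X$.

For a meromorphic function $f$ on $\tilde X$, the equation $df=\sum_{i\le d}(\partial_if)\,dz_i$ defines meromorphic functions $\partial_if$. The $z_j$ are multivalued, but their differentials are not. Hence all the functions
$$\partial^\alpha z_j,\qquad |\alpha|\ge1,\quad 1\le j\le g,$$
are meromorphic on $\tilde X$. Among them choose $f_1,\dots,f_r$ with $df_1\wedge\dots\wedge df_r\not\equiv0$ and $r$ maximal.

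Take a smooth point $x\in X$ near which $X$ is a graph over $z_1,\dots,z_d$, and at which $df_1\wedge\dots\wedge df_r\ne0$. All the $\partial^\alpha z_j$ are holomorphic on one neighbourhood of $x$. Let $N$ be a small connected piece, through $x$, of the level set of $(f_1,\dots,f_r)$. It is a manifold of dimension $d-r$. By the maximality of $r$, every $\partial^\alpha z_j$ is constant on $N$.

Thus for $x'\in N$ the Taylor series of the graph at $x$ and at $x'$ differ only in their constant terms. So $X$ and $X+(x-x')$ have the same germ at $x$, and being irreducible they coincide. The stabilizer is finite, so $N$ is a point and $r=d$.

Consequently $\tilde X$ carries $d$ algebraically independent meromorphic functions. By Moishezon's theorem [M] there is a projective manifold $X'$ with a surjective holomorphic map to $\tilde X$. Up to a translation, the map $X'\to T$ factors through a homomorphism from the Albanese variety of $X'$. The image $B$ of this homomorphism is a quotient of an abelian variety, hence an abelian variety. ∎

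**Step 3.** *From the subtorus to the quotient.*

*Proof of Theorem 2.1.* Let $B$ be as in Proposition 2.1. Then $X\subset x+B$ for every $x\in X$, and $X$ is projective by Chow's theorem.

Let $\tau+H$ be a torsion coset containing a point $x\in X$, with $\tau$ torsion and $H$ a subtorus. Then
$$X\subset x+B\subset\tau+(H+B).$$
The last set is a torsion coset, so $H+B=T$. Hence $T/H$ is a quotient of $B$, and so it is an abelian variety. By the remark after Definition 2.2 we have $T_0\subset H$, which is the second assertion.

Apply this to $\langle W\rangle$. With Lemma 2.1 we get $\langle W\rangle=\pi^{-1}\langle\pi W\rangle$. This has dimension $\dim T_0+\dim\langle\pi W\rangle$, and (2.1) follows. ∎

**Remark.** If moreover $T$ has no non-zero algebraic quotient, the theorem says that $X$ meets no proper torsion coset at all, whatever its dimension.

## §3. Zilber–Pink

Our arithmetic input is the following statement.

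**Theorem A** ([O], [BD]). *A subvariety of a complex abelian variety contains only finitely many optimal subvarieties.*

More precisely, [O] proves statement (a) of our Theorem 1.1 for all abelian varieties and subvarieties over $\overline{\mathbb Q}$. It is shown in [BD] that this implies the finiteness of optimal subvarieties, and that the latter passes from $\overline{\mathbb Q}$ to $\mathbb C$.

**Proposition 3.1.** *A subvariety $X$ of a compact complex torus $T$ contains only finitely many optimal subvarieties.*

*Proof.* We use induction on $\dim X$, for all tori at once. The case of a point is clear. Translating by a torsion point and shrinking $T$ changes no defect, so we may assume $\langle X\rangle=T$.

Let $S$ be the identity component of the stabilizer of $X$. Suppose first that $S\ne0$, and let $p:T\to T/S$ be the projection. If $W$ is optimal in $X$, then $W+S\subset X$, and Lemma 2.1 gives $W=W+S$. By the same lemma, taking preimages under $p$ preserves defects, so $pW$ is optimal in $pX$. Since $\dim pX<\dim X$, there are finitely many possibilities for $pW$, and hence for $W=p^{-1}(pW)$.

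Now let $S=0$, so that Theorem 2.1 applies. Put $Y=\pi X\subset A$, and let $\phi:X\to Y$ be the restriction of $\pi$. It is a morphism of projective varieties. Put $e=\dim X-\dim Y$, and choose a dense Zariski open set $Y^\circ\subset Y$ over which $\phi$ is flat. The fibres over $Y^\circ$ then have pure dimension $e$. If $U\subset Y$ is a subvariety meeting $Y^\circ$, flatness shows that every component of $\phi^{-1}(U\cap Y^\circ)$ dominates $U$ and has dimension $\dim U+e$.

Let $W$ be optimal in $X$. If $\pi W$ does not meet $Y^\circ$, then $W$ lies in one of the finitely many components of $\phi^{-1}(Y\setminus Y^\circ)$, and it is optimal there. By induction there are finitely many such $W$.

Suppose that $\pi W$ meets $Y^\circ$, so that $\dim W-\dim\pi W\le e$. Let $U$ be any subvariety with
$$\pi W\subset U\subset Y,\qquad \delta(U)\le\delta(\pi W).$$
Choose a component of $\phi^{-1}(U\cap Y^\circ)$ containing $W\cap\phi^{-1}(Y^\circ)$, and let $W'$ be its closure. Then $W\subset W'$, $\pi W'=U$ and $\dim W'=\dim U+e$. Two applications of (2.1) give
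$$\delta(W')=\dim T_0+\delta(U)-e\le\dim T_0+\delta(\pi W)-(\dim W-\dim\pi W)=\delta(W).$$
By optimality $W'=W$, whence $U=\pi W$.

This proves that $\pi W$ is optimal in $Y$. Taking $U=\pi W$, it also proves that $W$ is the closure of a component of $\phi^{-1}(\pi W\cap Y^\circ)$. Theorem A leaves finitely many choices for $\pi W$, and each leaves finitely many for $W$. ∎

Every subvariety $W\subset X$ lies in an optimal $W'$ with $\delta(W')\le\delta(W)$: take $W'\supset W$ of largest dimension subject to this inequality. Hence Proposition 3.1 yields:

**Corollary.** *The points $x\in X$ with $\delta(\{x\})<\delta(X)$ lie in a proper closed analytic subset of $X$.* ∎

*Proof of Theorem 1.1\*.* Let $W$ be an atypical component of $X\cap Z$. Then $\delta(W)\le\dim Z-\dim W<\delta(X)$. Choose an optimal $W'\supset W$ with $\delta(W')\le\delta(W)$. A component of $X\cap\langle W'\rangle$ containing $W'$ has defect at most $\delta(W')$, so it equals $W'$. As $\delta(W')<\delta(X)$, this component is atypical. Thus every maximal atypical subvariety is optimal, and Proposition 3.1 applies. ∎

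*Proof of Theorem 1.1.* Let $g=\dim T$. In case (a), a point $x\in X\cap T^{[d+1]}$ satisfies $\delta(\{x\})<g-d=\delta(X)$, and we apply the Corollary.

For (b) we follow Pink [Pi, §5]. Choose $\gamma_1,\dots,\gamma_r\in\Gamma$ such that every element of $\Gamma$ has a positive multiple in $\sum\mathbb Z\gamma_i$. Put $\gamma=(\gamma_1,\dots,\gamma_r)\in T^r$ and
$$X'=X\times\{\gamma\}\subset T^{r+1},\qquad Z=\langle\{\gamma\}\rangle\subset T^r .$$
The subtorus underlying $\langle X'\rangle$ contains the connected set $(X-X)\times\{0\}$. By hypothesis it therefore contains $T\times\{0\}$. Hence $\langle X'\rangle=T\times Z$ and $\delta(X')=g+\dim Z-d$.

Let $x\in X\cap(\Gamma+T^{[d+1]})$. There are a subtorus $H$ with $\dim H<g-d$, and integers $n\ge1,a_1,\dots,a_r$, such that $(x,\gamma)$ lies in the closed complex subgroup
$$\Big\{(t,t_1,\dots,t_r):\ nt-\sum a_it_i\in H\Big\}.$$
This subgroup meets $T\times Z$ in a finite union of torsion cosets. The fibres of the intersection over $Z$ have dimension $\dim H$. Therefore
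$$\delta(\{(x,\gamma)\})\le\dim H+\dim Z<\delta(X'),$$
and the Corollary applied to $X'$ concludes the proof. ∎

## §4. Lattices of smaller rank

Now $\Lambda\subset\mathbb C^g$ is any discrete subgroup, $g\ge2$, and $G=\mathbb C^g/\Lambda$. Let $R$ be the real span of $\Lambda$. The torsion subgroup $\mathbb Q\Lambda/\Lambda$ is dense in the compact group $R/\Lambda$.

Our counterexamples are curves of the following kind. Suppose that $R$ is not a complex subspace. Then some $\lambda\in\Lambda$ satisfies $i\lambda\notin R$. Choose a real linear form $h$ on $\mathbb C^g$ vanishing on $R$, with $h(i\lambda)=1$, and put
$$\ell(z)=h(iz)+ih(z).$$
The form $\ell$ is complex linear, it is real on $R$, and $\ell(\lambda)=1$. Thus $R=\mathbb R\lambda\oplus R_0$, where $R_0=R\cap\ker\ell$.

**Lemma 4.1.** *Let $f:\mathbb C\to\ker\ell$ be entire, non-constant and of period $1$. The image $X_f\subset G$ of the map $u\mapsto u\lambda+f(u)$ is a subvariety of dimension $1$ which contains no coset of positive dimension.*

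*Proof.* The map factors through $\mathbb C/\mathbb Z$. The form $h$ descends to $G$, and $h(u\lambda+f(u))=\operatorname{Im}u$. So the map $\mathbb C/\mathbb Z\to G$ is proper and non-constant, and by Remmert's theorem $X_f$ is an irreducible closed analytic curve.

If $X_f$ contained a coset of positive dimension, it would equal that coset. Then $\lambda+f'(u)$ would stay in a fixed complex line. Since $\ell(\lambda+f'(u))=1$, the derivative $f'$ would be constant, and by periodicity so would $f$. ∎

The next construction is a periodic form of Stäckel's classical one [S].

**Lemma 4.2.** *If moreover $\Lambda$ has rank $\ge2$, then $f$ can be chosen so that $X_f$ contains infinitely many torsion points.*

*Proof.* We have $R_0\ne0$. Choose $v_0\in R_0$ with $\|v_0\|=1$ and put $f_0(u)=\cos(2\pi u)\,v_0$. For $k\ge1$ we shall choose $u_k\in\mathbb R$ and $v_k\in R_0$, and put
$$P_k(u)=\prod_{1\le j<k}\sin^2\pi(u-u_j),\qquad f_k=f_{k-1}+P_kv_k .$$
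Each $f_k$ is entire, has period $1$, takes values in $\ker\ell$, and maps $\mathbb R$ into $R_0$. We require that:

(i) the points $q_k=u_k\lambda+f_k(u_k)$ lie in $\mathbb Q\Lambda$ and are distinct modulo $\Lambda$;

(ii) $\|P_k(u)v_k\|\le2^{-k-1}$ whenever $|\operatorname{Im}u|\le k$.

Suppose the choices made up to $k-1$. The map $u\mapsto u\lambda+f_{k-1}(u)$ is injective on $\mathbb R$. So there is a real $u^*$ with $P_k(u^*)\ne0$ whose image avoids the countable closed set $\bigcup_{j<k}(q_j+\Lambda)$. The map
$$\mathbb R\times R_0\to R,\qquad (u,v)\mapsto u\lambda+f_{k-1}(u)+P_k(u)v,$$
is a local homeomorphism at $(u^*,0)$. As $\mathbb Q\Lambda$ is dense in $R$, there are pairs $(u_k,v_k)$ arbitrarily near $(u^*,0)$ with image in $\mathbb Q\Lambda$. The function $P_k$ is bounded on horizontal strips, so a sufficiently near pair satisfies (i) and (ii).

By (ii) the $f_k$ converge to an entire function $f$ of period $1$, with $\|f-f_0\|\le1/2$ on $\mathbb R$. Then $\|f(0)-f(1/2)\|\ge1$, so $f$ is not constant. Since $P_m(u_k)=0$ for $m>k$, the curve $X_f$ contains the classes of all the $q_k$. ∎

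*Proof of Theorem 1.2.* We begin with (b).

Let $G$ be compact. We recover the Mordell–Lang property (see [Py]) by induction on $\dim X$. Assume $X\cap\Gamma\neq\emptyset$. After translating by a point of $\Gamma$ we have $0\in X$. Replace $G$ by the subtorus generated by $X$, and $\Gamma$ by its intersection with this subtorus. If $X=G$ we are done. Otherwise $0\in G^{[\dim X+1]}$, so Theorem 1.1(b) places $X\cap\Gamma$ in finitely many subvarieties of smaller dimension, and the induction applies.

Now let $G$ be non-compact. If $R$ is not complex, choose $0\ne v\in\ker\ell$ and put
$$f(u)=\prod_{n\ge1}\big(1-e^{-2\pi n}e^{2\pi iu}\big)\,v .$$
Then $f(-in)=0$ for all $n\ge1$. So the curve $X_f$ of Lemma 4.1 contains all positive multiples of the class of $-i\lambda$. These are distinct, since $h(-in\lambda)=-n$.

If $R$ is complex, choose a complex linear form $\ell\ne0$ vanishing on $R$. Choose vectors $a$ and $v\ne0$ with $\ell(a)=1$ and $\ell(v)=0$. The form $\ell$ descends to $G$, so $u\mapsto ua+\sin(\pi u)\,v$ is a proper injective map from $\mathbb C$ to $G$. Its image is an irreducible curve containing all multiples of the class of $a$. It is not a coset, because its tangent direction varies.

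In both cases the Mordell–Lang property fails for a cyclic group $\Gamma$. This proves (b).

We turn to (a). If $R$ is complex, all torsion points lie in the compact complex torus $R/\Lambda$. We apply the compact case to the finitely many components of $X\cap(R/\Lambda)$.

If $\Lambda=\mathbb Z\lambda$ has rank $1$, the torsion points lie on the circle $R/\Lambda$ inside the closed subgroup $H=\mathbb C\lambda/\Lambda\cong\mathbb C^*$. Either $H\subset X$, or $X\cap H$ is closed and discrete and so meets the circle in a finite set.

In all remaining cases, Lemmas 4.1 and 4.2 give a counterexample. ∎

**Final remarks.**

1. The proof of Proposition 3.1 uses Theorem A only for subvarieties of dimension $\le\dim X$ in algebraic subquotients of $T$. So Theorems 1.1 and 1.1\* for curves rest only on [HP] and [BD]. The compact case of Theorem 1.2 may be taken from [Py], so that theorem does not depend on [O] either.

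2. The finiteness in Theorem 1.1\* is ineffective, as it is in [O].

3. In the examples of Lemma 4.2 the torsion points lie on a compact real-analytic curve, which is the situation in which the counting step of [PZ] operates. What is missing there is a supply of conjugates.
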